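\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Lieb-Thirring inequalities]{Lieb-Thirring inequalities for the
  Calogero-Sutherland gas with attractive coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the operator
$H_\alpha=-\sum_j\partial_j^2+2\alpha(\alpha-1)\sum_{j<k}(x_j-x_k)^{-2}$,
with boundary behavior $|x_j-x_k|^\alpha$, in the range $0<\alpha<1$
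between free bosons and free fermions. We prove that the one-particle
density of every normalized state satisfies
\begin{equation*}
(\Psi,H_\alpha\Psi)\geq K_\alpha\int_\R\rho_\Psi^3\,ds,
\qquad K_\alpha\geq c\,\alpha^2,
\end{equation*}
with $c>0$ independent of $\alpha$ and of the number of particles. As
$\alpha\to0$ the best constant is asymptotic to the semi-classical
one, $\pi^2\alpha^2/3$. The case $\alpha=1/2$ gives a Lieb-Thirring
remainder in the sharp many-particle Hardy inequality on the line.
\end{abstract}

\maketitle


\section{Introduction}

This paper is concerned with lower bounds on the energy of $N$
identical particles on the line in terms of their density. For
fermions, that is, for normalized antisymmetric functions $\Psi$ on
$\R^N$, Lieb and Thirring \cite{LiTh} proved that
\begin{equation}\label{eq:lt}
\int_{\R^N}|\nabla\Psi|^2\,dx\geq K_1\int_\R\rho_\Psi(s)^3\,ds
\end{equation}
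with $K_1>0$ independent of $N$. Here $\rho_\Psi$ is the one-particle
density, which has integral $N$. Eden-Foias \cite{EdFo} showed that
the best constant satisfies $K_1\geq1$, and its conjectured value
$K_1=\pi^2/4$ has recently been confirmed by Read-Schulz \cite{ReSc}.
For bosons there is no such bound.

In one dimension the two kinds of particles are joined by the
Calogero-Sutherland operators \cite{Ca,Su}
\begin{equation}\label{eq:cs}
H_\alpha=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}
+\sum_{j<k}\frac{2\alpha(\alpha-1)}{(x_j-x_k)^2},
\end{equation}
which act on functions behaving like $|x_j-x_k|^\alpha$ at
collisions. The value $\alpha=0$ describes free bosons and $\alpha=1$
free fermions. The values in between are a standard model of
fractional statistics \cite{Po,Ha}, in which a phase-space cell of
area $2\pi$ is thought to hold $1/\alpha$ particles. This picture
suggests the semi-classical approximation
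\begin{equation}\label{eq:tf}
\frac{\pi^2\alpha^2}3\int_\R\rho(s)^3\,ds
\end{equation}
for the energy, see Sen-Bhaduri \cite{SeBh}.

Whether an exclusion principle of this kind holds as an inequality
was investigated by Lundholm-Solovej \cite{LuSo}. They proved
Lieb-Thirring inequalities for $H_\alpha$ when $\alpha\geq1$, where
the interaction is repulsive. The later results on interacting Bose
gases \cite{LuPoSo,LuNaPo,KoNa} require repulsion as well. The
intermediate range $0<\alpha<1$, however, is exactly the one in which
the interaction is \emph{attractive}. A part of it can be reached with
the sharp Hardy inequality
\begin{equation}\label{eq:hardy}
\int_{\R^N}|\nabla\Psi|^2\,dx\geq
\frac12\sum_{j<k}\int_{\R^N}\frac{|\Psi|^2}{(x_j-x_k)^2}\,dx
\end{equation}
of Hoffmann-Ostenhof, Hoffmann-Ostenhof, Laptev and Tidblom
\cite{HHLT}, valid for functions vanishing at collisions. Together
with \eqref{eq:lt} it gives a bound for $1/2<\alpha<1$ with the
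constant $(2\alpha-1)^2K_1$. This degenerates at the critical value
$\alpha=1/2$. For $\alpha<1/2$ the functions in the domain of
$H_\alpha$ need not even have finite kinetic energy. To the best of
our knowledge the problem has been open for all $0<\alpha\leq1/2$.

We shall solve it in the whole range. According to Theorem
\ref{main},
\begin{equation}\label{eq:mainintro}
(\Psi,H_\alpha\Psi)\geq c\,\alpha^2\int_\R\rho_\Psi(s)^3\,ds,
\qquad 0<\alpha\leq1,
\end{equation}
with an absolute constant $c>0$. The power $\alpha^2$ is optimal.
Moreover, for small $\alpha$ one can take $c$ arbitrarily close to
$\pi^2/3$, and no larger value is possible. So near the bosonic end
\eqref{eq:tf} is, up to a factor tending to one, a lower bound for all
states and all $N$, without any gradient correction. For fermions this
is false, as $K_1<\pi^2/3$.

At $\alpha=1/2$ inequality \eqref{eq:mainintro} says that the right
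hand sides of \eqref{eq:lt} and \eqref{eq:hardy} can be added, at the
expense of the constant in \eqref{eq:lt} only. In the
Hardy-Lieb-Thirring inequalities initiated by Ekholm-Frank
\cite{EkFr1} the critical term is an external potential. Here it is an
interaction between all pairs of particles.

Our proof starts from an idea in another paper of Ekholm-Frank
\cite{EkFr2}. To treat a critical Hardy term on the half-line they
pass to the ground-state representation and only then localize, using
Weidl's partition \cite{We} into intervals $J$ on which $|J|\int_JV$
has a prescribed value. (Localization in a ground-state representation
was also used by Frank-Seiringer \cite{FrSe} for fermions with point
interactions.) For $H_\alpha$ the natural ground state is
$\prod_{j<k}|x_j-x_k|^\alpha$. Neumann bracketing with respect to this
function yields no exclusion at all, since any number of particles
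then has zero energy on an interval. We therefore \emph{screen} the
ground state, on a length scale which varies in space and is read off
from Weidl's partition. This produces a two-body and a three-body
potential. The first is positive definite, up to a small error. The
second is non-negative and is locally the trace of the cube of a Gram
matrix, which accounts for the constant $\pi^2/3$. It takes over the
role that local exclusion plays in \cite{DyLe,LuSo}.

The last section contains two applications. We prove that
\eqref{eq:tf} gives the correct strong coupling asymptotics for every
$\alpha>0$, and we bound the mean eigenvalue density of
$\beta$-ensembles and of real symmetric random matrices.


\section{Main result}

We write
\begin{equation*}
W_N:=\{x\in\R^N:\ x_1<\ldots<x_N\},\qquad D(x):=\prod_{j<k}(x_k-x_j).
\end{equation*}
Let $\alpha>0$. A function $\Psi=D^\alpha F$ is called
\emph{admissible} if $F$ is Lipschitz continuous with compact support
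in $\overline{W_N}$. It is not required that $F$ vanish on the
boundary. The operator $H_\alpha$ in $L_2(W_N)$ is the one associated
with the closure of the form
\begin{equation}\label{eq:form}
h_\alpha[\Psi]:=\int_{W_N}|\nabla F|^2D^{2\alpha}\,dx
\end{equation}
on admissible functions. Since $D$ is harmonic, an integration by
parts shows that
\begin{equation}\label{eq:form2}
h_\alpha[\Psi]=\int_{W_N}\Big(|\nabla\Psi|^2
+\sum_{j<k}\frac{2\alpha(\alpha-1)}{(x_j-x_k)^2}|\Psi|^2\Big)\,dx
\end{equation}
for admissible $\Psi$, provided that $\alpha\geq1$ or that $\Psi$
vanishes near $\partial W_N$. The density is defined by
$\int_\R V\rho_\Psi\,ds=\int_{W_N}\sum_jV(x_j)|\Psi|^2\,dx$ for
bounded $V$. Let $K_\alpha$ be the largest number such that
\begin{equation}\label{eq:result}
h_\alpha[\Psi]\geq K_\alpha\int_\R\rho_\Psi^3\,ds
\end{equation}
for all $N$ and all normalized $\Psi$ in the form domain. By Fatou's
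lemma only admissible $\Psi$ need to be considered. We shall prove

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $0<\alpha\leq1$
\begin{equation}\label{eq:bounds}
\frac{\pi^2\alpha^2}3\,\big(1+C\alpha^{1/66}\big)^{-1}
\leq K_\alpha\leq\frac{\pi^2\alpha^2}3.
\end{equation}
In particular, $\inf_{0<\alpha\leq1}\alpha^{-2}K_\alpha>0$ and
$\lim_{\alpha\to0}\alpha^{-2}K_\alpha=\pi^2/3$. At the critical
coupling one has $\pi^2/64\leq K_{1/2}\leq\pi^2/12$.
\end{theorem}

Applying the critical case in each of the $N!$ regions with a fixed
order of the coordinates, and using the convexity of $\int\rho^3\,ds$,
we obtain

\begin{corollary}
Let $\Psi\in C_0^\infty(\R^N\setminus\bigcup_{j<k}\{x_j=x_k\})$ be
normalized in $L_2(\R^N)$ and let $\rho_\Psi$ be the sum of the $N$
marginals of $|\Psi|^2$. Then
\begin{equation*}
\int_{\R^N}\Big(|\nabla\Psi|^2
-\frac12\sum_{j<k}\frac{|\Psi|^2}{(x_j-x_k)^2}\Big)\,dx
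\geq\frac{\pi^2}{64}\int_\R\rho_\Psi^3\,ds.
\end{equation*}
\end{corollary}

\begin{remark}
For real $V\in L_{3/2}(\R)$ put
\begin{equation*}
E_\alpha(V):=\inf\Big(h_\alpha[\Psi]-\int_\R V\rho_\Psi\,ds\Big),
\end{equation*}
where the infimum runs over all $N$ and all normalized admissible
$\Psi$. Thus $E_1(V)$ is the sum of the negative eigenvalues of
$-\frac{d^2}{ds^2}-V$. Inequality \eqref{eq:result} is equivalent to
\begin{equation}\label{eq:dual}
E_\alpha(V)\geq-\frac2{3\sqrt{3K_\alpha}}\int_\R V_+^{3/2}\,ds.
\end{equation}
The semi-classical value of the constant in \eqref{eq:dual} is
$2/(3\pi\alpha)$.
\end{remark}

\begin{remark}\label{largealpha}
For $\alpha\geq1$ one has $K_\alpha\geq K_1$. To see this, drop the
interaction in \eqref{eq:form2} and apply \eqref{eq:lt} to the
antisymmetric extension of $\Psi$. The case $N=1$ gives an upper bound
independent of $\alpha$. Hence $K_\alpha$ is comparable to
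$\min\{\alpha,1\}^2$ for all $\alpha>0$.
\end{remark}

\begin{remark}
We do not determine $K_\alpha$ exactly for any $0<\alpha<1$, and we
have not tried to optimize the exponent $1/66$. The result of
\cite{ReSc} enters only in the number $\pi^2/64$. What we prove is
$K_{1/2}\geq K_1/16$.
\end{remark}


\section{Proof of the Lieb-Thirring inequality}

In Subsection \ref{sec:screen} we introduce the screened ground-state
representation and state two estimates for the potentials that it
generates. Theorem \ref{main} is derived from these in Subsection
\ref{sec:proof}. The letter $C$ stands for absolute constants, whose
value may change from line to line.

\subsection{A screened ground state}\label{sec:screen}

It is convenient to work with logarithmic derivatives of trial ground
states, and to allow vector fields which are not gradients. Put
$b:=\nabla\log D$, so that $b_j=\sum_{k\neq j}(x_j-x_k)^{-1}$.

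\begin{lemma}\label{gsr}
Let $\alpha>0$ and let $Y:\overline{W_N}\to\R^N$ be locally Lipschitz
continuous. Then for all admissible $\Psi$
\begin{equation*}
h_\alpha[\Psi]\geq\int_{W_N}U_Y|\Psi|^2\,dx,\qquad
U_Y:=\Div Y+\alpha^2|b|^2-|\alpha b-Y|^2.
\end{equation*}
\end{lemma}

\begin{proof}
The field $|F|^2D^{2\alpha}Y$ is continuous, has compact support and
vanishes on $\partial W_N$. Its derivatives are integrable because
$\alpha>0$. Hence its divergence has integral zero, and therefore
\begin{equation*}
\int_{W_N}|\nabla F+FY|^2D^{2\alpha}\,dx
=h_\alpha[\Psi]-\int_{W_N}\big(\Div Y+2\alpha\,b\cdot Y-|Y|^2\big)
|\Psi|^2\,dx.
\end{equation*}
The left hand side is non-negative.
\end{proof}

For the rest of this subsection we fix numbers $R\geq1$ and
$0<\delta\leq1/(8R)$ and a function $\ell$ on $\R$ with
\begin{equation}\label{eq:ell}
\inf\ell>0,\qquad|\ell(s)-\ell(t)|\leq\delta|s-t|.
\end{equation}
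This function is the screening length. We define
\begin{equation*}
\lambda(s,t):=\ell(s)+\ell(t),\quad
r(s,t):=\frac{|s-t|}{\lambda(s,t)},\quad
g(s,t):=\frac1{(s-t)^2+\lambda(s,t)^2}
\end{equation*}
and
\begin{equation*}
\chi:=\frac{(1-4\delta^2r^2)_+}{1+r^2},\qquad
f(s,t):=\frac{\chi(s,t)}{s-t},\qquad
\eta(s,t):=\frac{1-\chi(s,t)}{s-t}.
\end{equation*}
The function $\eta$ is locally Lipschitz continuous on $\R^2$, since
\begin{equation}\label{eq:eta}
\eta(s,t)=\begin{cases}
(1+4\delta^2)(s-t)\,g(s,t), & r\leq1/(2\delta),\\
(s-t)^{-1}, & r\geq1/(2\delta).
\end{cases}
\end{equation}

Given a Lipschitz function $v$ on $\R$, we shall use Lemma \ref{gsr}
with
\begin{equation}\label{eq:field}
Y_j(x):=\alpha\sum_{k\neq j}\eta(x_j,x_k)+v(x_j).
\end{equation}
Let us compute $U_Y$. We abbreviate $f_{jk}:=f(x_j,x_k)$, and
similarly for the other kernels, and we put
\begin{equation*}
T_{jkl}:=f_{kj}f_{lk}-f_{lj}(f_{kj}+f_{lk}),\qquad j<k<l.
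\end{equation*}
Since $f$ is antisymmetric,
\begin{equation*}
\sum_j\Big(\sum_{k\neq j}f_{jk}\Big)^2
=\sum_{j\neq k}f_{jk}^2-2\sum_{j<k<l}T_{jkl}.
\end{equation*}
If $\chi$ is replaced by $1$, then $T_{jkl}$ vanishes. This is the
classical identity $|b|^2=\sum_{j\neq k}(x_j-x_k)^{-2}$, and it shows
that $|b|^2\geq\sum_{j\neq k}f_{jk}^2$. As
$\alpha b_j-Y_j=\alpha\sum_{k\neq j}f_{jk}-v(x_j)$, we conclude that
almost everywhere
\begin{equation}\label{eq:local}
\begin{split}
U_Y\geq{}&\alpha\sum_{j\neq k}\partial_1\eta(x_j,x_k)
+2\alpha^2\sum_{j<k<l}T_{jkl}\\
&+\sum_j\big(v'(x_j)-v(x_j)^2\big)
+\alpha\sum_{j\neq k}\chi_{jk}\frac{v(x_j)-v(x_k)}{x_j-x_k}.
\end{split}
\end{equation}

We shall estimate these terms by occupation numbers. Starting at the
origin and proceeding in both directions, we divide $\R$ into
half-open intervals $B$, called \emph{boxes}, of length
$|B|=2R\,\ell_B$. Here $\ell_B$ is the value of $\ell$ at the endpoint
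of $B$ which is closer to the origin. By \eqref{eq:ell}
\begin{equation}\label{eq:box}
\big|\ell(s)/\ell_B-1\big|\leq2R\delta\leq1/4,\qquad s\in\overline B.
\end{equation}
In particular, the lengths of adjacent boxes differ at most by a
factor $2$. Moreover $|B|\geq R\,\ell(s)$ for $s\in B$, so that
\begin{equation}\label{eq:boxsum}
\sum_B|B|^{-2}\leq R^{-3}\int_\R\ell^{-3}\,ds.
\end{equation}
Let $n_B=n_B(x)$ be the number of indices $j$ with $x_j\in B$. The
two-body term in \eqref{eq:local} is controlled by

\begin{proposition}\label{two}
For almost every $x\in W_N$ one has
\begin{align}
\sum_{j,k}g_{jk}&\leq CR^2\sum_B\frac{n_B^2}{|B|^2},\label{eq:schur}\\
\sum_{j\neq k}\partial_1\eta(x_j,x_k)
&\geq-CR^2\sum_B\frac{\delta\,n_B^2+n_B}{|B|^2}.\label{eq:two}
\end{align}
\end{proposition}

The factor $\delta$ in \eqref{eq:two} is what will allow us to reach
the semi-classical constant. The exclusion principle itself comes from
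the three-body term.

\begin{proposition}\label{three}
For every $x\in W_N$ one has
\begin{equation*}
2\sum_{j<k<l}T_{jkl}\geq\sum_B\frac1{|B|^2}
\Big(\big(1-CR^{-1/2}-CR\delta\big)\frac{\pi^2}3\,n_B^3-3R^2n_B^2\Big).
\end{equation*}
\end{proposition}

Both propositions are proved in Section \ref{sec:kernels}.


\subsection{Proof of the main theorem}\label{sec:proof}

We fix $0<\alpha\leq1$. The lower bound in \eqref{eq:bounds} is
obtained in Steps 1--3, the upper bound in Step 4 and the explicit
lower bound on $K_{1/2}$ in Step 5.

\emph{Step 1.}
We claim that it is enough to show
\begin{equation}\label{eq:goal}
E_\alpha(V)\geq-L\int_\R V^{3/2}\,ds,\qquad
L:=\frac2{3\pi\alpha}\big(1+C\alpha^{1/66}\big),
\end{equation}
for bounded $V\geq0$, $V\not\equiv0$, with compact support. Indeed,
let $\Psi$ be admissible and normalized, put
$\rho_M:=\min\{\rho_\Psi,M\}$ and take $V=(2\rho_M/(3L))^2$. Then
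\eqref{eq:goal} gives
$h_\alpha[\Psi]\geq\frac4{27}L^{-2}\int\rho_M^3\,ds$. Letting
$M\to\infty$ we find $K_\alpha\geq\frac4{27}L^{-2}$, which is the
lower bound in \eqref{eq:bounds}.

\emph{Step 2.}
We now adapt $\ell$ and $v$ to the potential $V$. The number $R\geq1$
will be chosen later, and we set
\begin{equation}\label{eq:delta}
\delta:=\tfrac18\,\alpha^{1/2}R^{-3/2}.
\end{equation}
Following \cite{We,EkFr2}, we start at the left end of the essential
support of $V$ and lay down consecutive closed intervals
$J_1,J_2,\ldots$ with
\begin{equation}\label{eq:weidl}
|J_i|\int_{J_i}V\,ds=\delta
\end{equation}
until the support is covered. Finitely many suffice, as
$|J_i|\geq\delta/\|V\|_{L_1}$. The function
\begin{equation*}
\ell(s):=\min_i\big(|J_i|+\delta\dist(s,J_i)\big)
\end{equation*}
satisfies \eqref{eq:ell}, and
$\int\ell^{-3}\,ds\leq(1+\delta^{-1})\sum_i|J_i|^{-2}$. By
\eqref{eq:weidl} and H\"older's inequality,
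$|J_i|^{-2}\leq\delta^{-3/2}\int_{J_i}V^{3/2}\,ds$. Hence
\eqref{eq:boxsum} yields
\begin{equation}\label{eq:cost}
\sum_B|B|^{-2}\leq2R^{-3}\delta^{-5/2}\int_\R V^{3/2}\,ds.
\end{equation}

If $J_i$ meets a box $B$ in a point $s$, then
$|J_i|\geq\ell(s)\geq\frac34\ell_B$. So there are at most
$\frac83R+2\leq5R$ such intervals, and each contributes at most
$4\delta/(3\ell_B)$ to $\int_BV\,ds$. The mean value $V_B$ of $V$ over
$B$ therefore satisfies
\begin{equation}\label{eq:mean}
V_B\leq\frac{10\,\delta}{3\,\ell_B^2}\leq\frac{6\,\delta}{\ell(s)^2},
\qquad s\in B.
\end{equation}
Let $v$ be the Lipschitz function which vanishes at the endpoints of
all boxes and satisfies
\begin{equation*}
v'=V-V_B\qquad\text{on } B.
\end{equation*}
(This function is our substitute for the Poincar\'e-Sobolev inequality
with Neumann boundary conditions in \cite{We,EkFr2}.) By
\eqref{eq:mean} and \eqref{eq:delta},
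\begin{equation}\label{eq:v}
v(s)^2\leq|B|^2V_B^2\leq\frac{CR^4\delta^2}{|B|^2}
\leq\frac{CR\,\alpha}{|B|^2},\qquad s\in B.
\end{equation}
If $\chi(s,t)>0$, then $\delta|s-t|<\lambda(s,t)/2$. For $u$ between
$s$ and $t$ this implies
$2\ell(u)\geq\lambda(s,t)-\delta|s-t|\geq\lambda(s,t)/2$. Since
$v'\geq-6\delta\ell^{-2}$ and $\chi\leq\lambda^2g$, we obtain
\begin{equation}\label{eq:quotient}
\chi(s,t)\frac{v(s)-v(t)}{s-t}\geq-96\,\delta\,g(s,t),\qquad s\neq t.
\end{equation}

\emph{Step 3.}
We insert Propositions \ref{two} and \ref{three} as well as
\eqref{eq:v} and \eqref{eq:quotient} into \eqref{eq:local}. Note that
$R\delta\leq R^{-1/2}$ and
$\alpha^2+\alpha\delta\leq2\alpha^{3/2}$. The result is that almost
everywhere
\begin{equation*}
U_Y-\sum_jV(x_j)\geq\sum_B\Big(\frac{q(n_B)}{|B|^2}-V_B\,n_B\Big),
\end{equation*}
where
\begin{equation*}
q(n):=\big(1-CR^{-1/2}\big)\frac{\pi^2\alpha^2}3\,n^3
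-CR^2\alpha^{3/2}n^2-CR^2\alpha\,n.
\end{equation*}
By Young's inequality each of the two terms $CR^2\alpha^{3/2}n^2$ and
$CR^2\alpha\,n$ is bounded by
$R^{-1/2}\alpha^2n^3+CR^7\alpha^{1/2}$. Thus
\begin{equation*}
q(n)\geq\kappa\,n^3-CR^7\alpha^{1/2},\qquad
\kappa:=\big(1-C_0R^{-1/2}\big)\frac{\pi^2\alpha^2}3,
\end{equation*}
with an absolute constant $C_0\geq1$. Assume that $R\geq4C_0^2$.
Minimizing over $n\geq0$ and using Jensen's inequality we get
\begin{equation}\label{eq:min}
\frac{\kappa\,n^3}{|B|^2}-V_B\,n
\geq-\frac2{3\sqrt{3\kappa}}\,|B|\,V_B^{3/2}
\geq-\frac2{3\sqrt{3\kappa}}\int_BV^{3/2}\,ds.
\end{equation}
We sum over the boxes and recall \eqref{eq:cost} and
\eqref{eq:delta}. Lemma \ref{gsr} then shows that
\begin{equation*}
E_\alpha(V)\geq-\frac2{3\pi\alpha}
\Big(1+CR^{-1/2}+CR^{31/4}\alpha^{1/4}\Big)\int_\R V^{3/2}\,ds.
\end{equation*}
The choice $R=4C_0^2\,\alpha^{-1/33}$ gives \eqref{eq:goal}.

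\emph{Step 4.}
For the upper bound let $\Psi$ be the normalized multiple of
$D^\alpha e^{-|x|^2/2}$. A cut-off at infinity shows that it lies in
the form domain. Since $D^{2\alpha}$ is homogeneous of degree
$\alpha N(N-1)$,
\begin{equation*}
h_\alpha[\Psi]=\int_\R s^2\rho_\Psi\,ds
=\tfrac12\big(N+\alpha N(N-1)\big)=:M.
\end{equation*}
The function $\rho_0(s):=\frac{2N}{\pi a^2}(a^2-s^2)_+^{1/2}$ with
$a^2=4M/N$ has the same integral and the same second moment as
$\rho_\Psi$. Hence $\int\rho_\Psi\rho_0^2\,ds\geq\int\rho_0^3\,ds$,
and by H\"older's inequality
\begin{equation*}
\int_\R\rho_\Psi^3\,ds\geq\int_\R\rho_0^3\,ds=\frac{3N^4}{4\pi^2M}.
\end{equation*}
Therefore
$K_\alpha\leq\frac{\pi^2}3\big(\alpha+\frac{1-\alpha}N\big)^2$, and we
let $N\to\infty$.

\emph{Step 5.}
It remains to prove $K_{1/2}\geq K_1/16$. Since $K_1=\pi^2/4$ by
\cite{ReSc}, this is the bound stated in the theorem. We shall
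integrate out every second particle by means of Anderson's change of
variables \cite{An}. On the level of measures this is the known
passage from orthogonal to symplectic ensembles, see \cite{FoRa}.

Let $\Psi=D^{1/2}F$ be admissible and normalized. We may assume that
$N=2n$ is even. Otherwise we replace $\Psi$ by
$\Psi(x)M^{-1/2}\phi(x_{N+1}/M)$ with a normalized
$\phi\in C_0^\infty(1,2)$ and large $M$. This increases the density
and changes $h_{1/2}[\Psi]$ by $O(M^{-1})$.

We write the points of $W_{2n}$ as $z_1<y_1<\ldots<z_n<y_n$. For fixed
$y$, the partial fraction expansion
\begin{equation*}
\frac{\prod_j(\zeta-z_j)}{\prod_k(\zeta-y_k)}
=1+\sum_k\frac{w_k}{\zeta-y_k},\qquad
w_k=\frac{\prod_j(y_k-z_j)}{\prod_{l\neq k}(y_k-y_l)},
\end{equation*}
defines a diffeomorphism from the set of these $z$ onto
$\{w\in(0,\infty)^n\}$. Its inverse assigns to $w$ the eigenvalues of
the matrix $\diag(y)-\xi\xi^T$, where $\xi_k=\sqrt{w_k}$. We have
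$\prod_kw_k=D(y)^{-2}\prod_{j,k}|y_k-z_j|$ and
$\partial w_k/\partial z_j=-w_k/(y_k-z_j)$. By Cauchy's determinant
formula the Jacobian has modulus $D(z)/D(y)$, and consequently
\begin{equation*}
D(x)\,dx=D(y)^4\,dy\,d\nu(w),\qquad d\nu(w):=\prod_kw_k\,dw_k.
\end{equation*}

By first order perturbation theory the derivative
$\partial z_j/\partial y_k$ at fixed $w$ is the square of the $k$-th
component of the $j$-th normalized eigenvector. These numbers form a
doubly stochastic matrix, which has norm one. So if $\tilde F(y,w)$
denotes $F$ in the new variables, then
\begin{equation*}
|\nabla_y\tilde F|^2\leq\big(|\nabla_yF|+|\nabla_zF|\big)^2
\leq2|\nabla F|^2.
\end{equation*}
Since $\sum_kw_k=\sum_k(y_k-z_k)$, the support of $\tilde F$ is
bounded. It follows that
$G(y):=\big(\int|\tilde F(y,w)|^2\,d\nu(w)\big)^{1/2}$ is Lipschitz
continuous with compact support, and that
$|\nabla G|^2\leq\int|\nabla_y\tilde F|^2\,d\nu$. The function $D^2G$
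is normalized in $L_2(W_n)$, and its density is the density $\rho_e$
of the particles $y_k$ in the state $\Psi$. By Remark
\ref{largealpha},
\begin{equation*}
2\,h_{1/2}[\Psi]\geq h_2[D^2G]\geq K_1\int_\R\rho_e^3\,ds.
\end{equation*}
After a reflection of the line the same argument applies to the
density $\rho_o$ of the particles $z_j$. We add the two inequalities
and use $\rho_e^3+\rho_o^3\geq\rho_\Psi^3/4$. This gives
$K_{1/2}\geq K_1/16$, and the proof of Theorem \ref{main} is complete.


\section{The screened interaction}\label{sec:kernels}

\subsection{The two-body term}

The function $\partial_1\eta$ has the attractive tail $-(s-t)^{-2}$.
We shall see that this tail is compensated by the positive values at
short distances.

\begin{proof}[Proof of Proposition \ref{two}]
Let $g_{BB'}$ be the supremum of $g$ over $B\times B'$. From
$2n_Bn_{B'}\leq n_B^2|B'|/|B|+n_{B'}^2|B|/|B'|$ we obtain
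\begin{equation*}
\sum_{j,k}g_{jk}\leq\sum_B\frac{n_B^2}{|B|}\sum_{B'}|B'|\,g_{BB'}.
\end{equation*}
If $B'$ is equal or adjacent to $B$, then $|B'|\leq2|B|$, and
$g_{BB'}\leq CR^2|B|^{-2}$ by \eqref{eq:box}. Any other box $B'$ is
separated from $B$ by a neighbor of $B$ and by a neighbor of $B'$,
which may coincide. Hence $d:=\dist(B,B')\geq\frac12\max\{|B|,|B'|\}$,
and $g_{BB'}\leq d^{-2}\leq9\dist(t,B)^{-2}$ for all $t\in B'$. The
total contribution of these boxes to the inner sum is at most
$18\int_{|B|/2}^\infty u^{-2}\,du=36/|B|$. This proves
\eqref{eq:schur}.

To prove \eqref{eq:two} we compare $\partial_1\eta$ with the kernel
\begin{equation*}
P(s,t):=\frac{\lambda^2-(s-t)^2}{(\lambda^2+(s-t)^2)^2}
=\int_0^\infty p\,e^{-p\ell(s)}e^{-p\ell(t)}\cos(p(s-t))\,dp.
\end{equation*}
It satisfies $|P|\leq g$, and the integral representation shows that
it is positive semi-definite. In the region $r<1/(2\delta)$ formula
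\eqref{eq:eta} gives
\begin{equation*}
\partial_1\eta=(1+4\delta^2)\big(P-2(s-t)\lambda\,\ell'(s)\,g^2\big)
\geq P-\big(4\delta^2+\delta(1+4\delta^2)\big)g,
\end{equation*}
where we used $2|s-t|\lambda g\leq1$. In the region $r\geq1/(2\delta)$
we have, almost everywhere,
\begin{equation*}
\partial_1\eta-P=-r^{-2}\big(3(s-t)^2+\lambda^2\big)g^2
\geq-12\,\delta^2g.
\end{equation*}
Since $\delta\leq1/8$, in both cases $\partial_1\eta\geq P-2\delta g$.
Therefore
\begin{equation*}
\sum_{j\neq k}\partial_1\eta(x_j,x_k)
\geq-\sum_jP(x_j,x_j)-2\delta\sum_{j,k}g_{jk}.
\end{equation*}
For $s\in B$ one has $P(s,s)=(2\ell(s))^{-2}\leq CR^2|B|^{-2}$, and so
\eqref{eq:two} follows from \eqref{eq:schur}.
\end{proof}


\subsection{The three-body term}

The semi-classical constant has its origin in

\begin{lemma}\label{gram}
Let $R\geq1$ and let $s_1,\ldots,s_n$ lie in an interval of length
$R$. Then the matrix $A$ with entries $A_{jk}=(1+(s_j-s_k)^2)^{-1}$
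satisfies
\begin{equation*}
\tr A^3\geq\big(1-CR^{-1/2}\big)_+\,\frac{\pi^2}3\,\frac{n^3}{R^2}.
\end{equation*}
\end{lemma}

\begin{proof}
The Poisson kernel $e(t):=\frac1{2\pi}(t^2+\frac14)^{-1}$ satisfies
$\int e(t)e^{ipt}\,dt=e^{-|p|/2}$ and $\pi\,(e*e)(t)=(1+t^2)^{-1}$.
With $e_j:=e(\cdot-s_j)$ we thus have $A_{jk}=\pi(e_j,e_k)$. Hence $A$
has the same non-zero eigenvalues as the non-negative operator
$\Gamma:=\pi\sum_j(\cdot,e_j)e_j$ in $L_2(\R)$.

Let $I$ be the given interval, enlarged by $\sqrt R$ on both sides.
For $p\in\frac{2\pi}{|I|}\Z$ let $\phi_p$ be equal to
$|I|^{-1/2}e^{ipt}$ on $I$ and to zero elsewhere. These functions are
orthonormal. The integral of $e_j$ over the complement of $I$ is at
most $\tau:=1/(\pi\sqrt R)$, and therefore
\begin{equation*}
(\Gamma\phi_p,\phi_p)\geq\frac{\pi n}{|I|}\big(e^{-|p|/2}-\tau\big)_+^2.
\end{equation*}
By Jensen's inequality
$\tr\Gamma^3\geq\sum_p(\Gamma\phi_p,\phi_p)^3$. The function
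$(e^{-|p|/2}-\tau)_+^6$ is non-increasing in $|p|$ and lies between
$e^{-3|p|}-6\tau e^{-5|p|/2}$ and $1$. Comparing the sum with an
integral we arrive at
\begin{equation*}
\tr A^3\geq\Big(\frac{\pi n}{|I|}\Big)^3
\Big(\frac{|I|}{2\pi}\Big(\frac23-\frac{24\,\tau}5\Big)-1\Big).
\end{equation*}
Since $|I|=R+2\sqrt R$ and $\tr A^3\geq0$, this implies the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
We first show that every $T_{jkl}$ is non-negative. For $s<t$ and
$r<1/(2\delta)$ one computes
\begin{equation}\label{eq:derivative}
\begin{split}
-\partial_t\chi&=\frac{2(1+4\delta^2)\,r}{(1+r^2)^2}\,
\frac{1-r\,\ell'(t)}\lambda,\\
\partial_s\chi&=\frac{2(1+4\delta^2)\,r}{(1+r^2)^2}\,
\frac{1+r\,\ell'(s)}\lambda.
\end{split}
\end{equation}
Both expressions are non-negative, and $\chi$ vanishes for
$r\geq1/(2\delta)$. So $\chi(s,t)$ does not increase when the interval
$[s,t]$ is enlarged. The claim now follows from the identity
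\begin{equation}\label{eq:triple}
T_{jkl}=\frac1{x_l-x_j}\Big(\chi_{jk}\,\frac{\chi_{kl}-\chi_{jl}}{x_k-x_j}
+\chi_{kl}\,\frac{\chi_{jk}-\chi_{jl}}{x_l-x_k}\Big).
\end{equation}

We may therefore discard all triples which are not contained in a
single box. Fix a box $B$ and put $\lambda_B:=2\ell_B=|B|/R$. Let
$f^0$ and $T^0$ be defined like $f$ and $T$, but with $\chi$ replaced
by
\begin{equation*}
\chi^0(s,t):=\frac{\lambda_B^2}{\lambda_B^2+(s-t)^2}.
\end{equation*}
On $B\times B$ we have $|\lambda/\lambda_B-1|\leq2R\delta$ and
$r\leq4R/3<1/(2\delta)$ by \eqref{eq:box}. Hence each of the three
functions $\chi$, $-\partial_t\chi$ and $\partial_s\chi$ is, for $s<t$
in $B$, at least $(1-CR\delta)_+$ times the corresponding function for
$\chi^0$. Writing the differences in \eqref{eq:triple} as integrals of
\eqref{eq:derivative} we deduce that
\begin{equation}\label{eq:compare}
T_{jkl}\geq(1-CR\delta)_+\,T^0_{jkl}\qquad
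\text{if } x_j,x_k,x_l\in B.
\end{equation}

Now $1/f^0(s,t)=(s-t)+\lambda_B^{-2}(s-t)^3$. Using
$(a+a')^3-a^3-a'^3=3aa'(a+a')$ we find
\begin{equation*}
T^0_{jkl}=f^0_{kj}f^0_{lk}f^0_{lj}
\Big(\frac1{f^0_{lj}}-\frac1{f^0_{kj}}-\frac1{f^0_{lk}}\Big)
=\frac3{\lambda_B^2}\,\chi^0_{jk}\,\chi^0_{kl}\,\chi^0_{lj}.
\end{equation*}
Let $A$ be the matrix $(\chi^0_{jk})$, indexed by the particles in
$B$. In the expansion of $\tr A^3$ at most $3n_B^2$ terms have a
repeated index, and none of them exceeds one. Thus
\begin{equation*}
2\sum_{\substack{j<k<l\\x_j,x_k,x_l\in B}}T^0_{jkl}
\geq\frac{R^2}{|B|^2}\big(\tr A^3-3n_B^2\big).
\end{equation*}
We apply Lemma \ref{gram} to the points $x_j/\lambda_B$, combine the
result with \eqref{eq:compare} and sum over $B$.
\end{proof}


\section{The semi-classical limit and random matrices}

Propositions \ref{two} and \ref{three} do not involve $\alpha$. They
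can therefore be used to justify \eqref{eq:tf} at every fixed
coupling, attractive or repulsive.

\begin{theorem}\label{weyl}
Let $\alpha>0$ and let $V\in L_{3/2}(\R)$ be real-valued. Then
\begin{equation*}
\lim_{\mu\to\infty}\mu^{-3/2}E_\alpha(\mu V)
=-\frac2{3\pi\alpha}\int_\R V_+^{3/2}\,ds.
\end{equation*}
\end{theorem}

\begin{proof}
The functional $E_\alpha$ is concave, and $K_\alpha>0$ by Theorem
\ref{main} and Remark \ref{largealpha}. So \eqref{eq:dual} gives, for
$0<\theta<1$,
\begin{equation*}
E_\alpha(V_1)\geq(1-\theta)E_\alpha\Big(\frac{V_2}{1-\theta}\Big)
-\frac2{3\sqrt{3K_\alpha\theta}}\int_\R|V_1-V_2|^{3/2}\,ds.
\end{equation*}
By this inequality and density we may assume that $V\not\equiv0$ is
continuous with compact support.

For the lower bound we take $R$ large, $\delta=R^{-3/2}/8$,
$\ell(s)=\ell_0+\delta\dist(s,\supp V)$ with $\ell_0>0$, and $v=0$ in
\eqref{eq:field}. From \eqref{eq:local}, the two propositions and
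Young's inequality we get
\begin{equation*}
U_Y\geq\sum_B\frac{\kappa\,n_B^3-C_{R,\alpha}}{|B|^2},\qquad
\kappa=\big(1-CR^{-1/2}\big)\frac{\pi^2\alpha^2}3,
\end{equation*}
with $C_{R,\alpha}$ depending only on $R$ and $\alpha$. The sum
$\sum_B|B|^{-2}$ is finite by \eqref{eq:boxsum} and does not depend on
$\mu$. Minimizing over $n_B$ as in \eqref{eq:min} we obtain
\begin{equation*}
\liminf_{\mu\to\infty}\mu^{-3/2}E_\alpha(\mu V)
\geq-\frac2{3\sqrt{3\kappa}}\sum_B|B|\,\sup_BV_+^{3/2}.
\end{equation*}
The boxes which meet $\supp V$ have length at most $3R\,\ell_0$. We
let first $\ell_0\to0$ and then $R\to\infty$.

For the upper bound let $\sigma\in C_0^\infty(\R)$ be a probability
density and put
\begin{equation*}
Q(s):=\int_\R\log|s-t|\,\sigma(t)\,dt+Q_0(s).
\end{equation*}
Here $Q_0\geq0$ is smooth, vanishes near $\supp\sigma$ and equals
$|s|$ for large $|s|$. Since $-\log|s-t|$ is positive definite on
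measures of total mass zero, $\sigma$ is the minimizer of
$2\int Q\,d\omega-\iint\log|s-t|\,d\omega\,d\omega$ among probability
measures $\omega$. Let $\Psi_N$ be the normalized multiple of
\begin{equation}\label{eq:ensemble}
D(x)^\alpha\exp\Big(-\alpha N\sum_jQ(x_j)\Big).
\end{equation}
For continuous $Q$ growing faster than logarithmically,
$\rho_{\Psi_N}/N$ converges weakly to that minimizer as $N\to\infty$;
see \cite[Theorem~2.6.1]{AGZ}. Since $Q'$ is bounded and continuous,
$\Psi_N$ is in the form domain and
\begin{equation*}
N^{-3}h_\alpha[\Psi_N]=\frac{\alpha^2}N\int_\R(Q')^2\rho_{\Psi_N}\,ds
\to\alpha^2\int_\R(Q')^2\sigma\,ds
=\frac{\pi^2\alpha^2}3\int_\R\sigma^3\,ds.
\end{equation*}
The last equality is classical. It is the imaginary part of
$\int S(s+i0)^3\,ds=0$, where
$S(\zeta):=\int(\zeta-t)^{-1}\sigma(t)\,dt$ has the boundary values
$Q'-i\pi\sigma$ on $\supp\sigma$. Taking for $N$ the integer part of
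$m\sqrt\mu$ with $m>0$ we find
\begin{equation*}
\limsup_{\mu\to\infty}\mu^{-3/2}E_\alpha(\mu V)
\leq\int_\R\Big(\frac{\pi^2\alpha^2}3(m\sigma)^3-V\,m\sigma\Big)\,ds.
\end{equation*}
It remains to let $m\sigma$ tend to $V_+^{1/2}/(\pi\alpha)$ in
$L_3(\R)$.
\end{proof}

The square of \eqref{eq:ensemble} is the density of a
$\beta$-ensemble with $\beta=2\alpha$, and the value $\beta=1$ belongs
to real symmetric matrices. In this language Theorem \ref{main} gives
bounds on the mean eigenvalue density which hold for every $N$ and
involve no smoothing.

\begin{corollary}\label{matrices}
\emph{(i)} Let $0<\beta\leq2$ and let $Q$ be locally Lipschitz
continuous. Assume that $\prod_{j<k}|x_j-x_k|^\beta
\exp(-\beta N\sum_jQ(x_j))$ is integrable, and let $\sigma$ be the
density of $x_1$ under the corresponding probability measure on
$\R^N$. Then, with an absolute constant $C$,
\begin{equation*}
\int_\R\sigma^3\,ds\leq C\int_\R(Q')^2\sigma\,ds.
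\end{equation*}

\emph{(ii)} Let $p$ be a probability density on the Euclidean space of
real symmetric $N\times N$ matrices with norm $(\tr X^2)^{1/2}$, and
assume that $\sqrt p\in H^1$. Let $\rho$ be the density of the
expected eigenvalue counting measure. Then
\begin{equation*}
\int_\R\rho^3\,ds\leq\frac{16}{\pi^2}\int\frac{|\nabla p|^2}p\,dX.
\end{equation*}
\end{corollary}

\begin{proof}
In (i) we may assume that the right hand side is finite. Then the
normalized multiple $\Psi$ of \eqref{eq:ensemble} with
$\alpha=\beta/2$ lies in the form domain. It satisfies
$\rho_\Psi=N\sigma$ and
$h_\alpha[\Psi]=\alpha^2N^3\int(Q')^2\sigma\,ds$, so the claim follows
from \eqref{eq:bounds}.

In (ii) we may assume by approximation that $p=u^2$ with a real
$u\in C_0^\infty$. By Weyl's integration formula the ordered
eigenvalues have the density $F^2D$, where
\begin{equation*}
F(x)^2=c_N\int_{O(N)}u\big(O\diag(x)O^T\big)^2\,dO.
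\end{equation*}
The map $x\mapsto O\diag(x)O^T$ is isometric. Hence the Schwarz
inequality and Weyl's formula yield
$h_{1/2}[D^{1/2}F]\leq\int|\nabla u|^2\,dX
=\frac14\int p^{-1}|\nabla p|^2\,dX$. Now we use
$K_{1/2}\geq\pi^2/64$.
\end{proof}

\begin{remark}
Up to normalization, $\int\rho^3\,ds$ is Voiculescu's free Fisher
information \cite{Vo}. Part (ii) thus bounds the free Fisher
information of the mean spectral distribution by the classical Fisher
information of the matrix. The Gaussian states in Step 4 show that
$16/\pi^2$ cannot be replaced by any number smaller than $3/\pi^2$.
\end{remark}


\begin{thebibliography}{LuNaPo}

\bibitem[An]{An} G. W. Anderson, \emph{A short proof of Selberg's
generalized beta formula}. Forum Math. \textbf{3} (1991), 415--417.

\bibitem[AGZ]{AGZ} G. W. Anderson, A. Guionnet, O. Zeitouni, \emph{An
introduction to random matrices}. Cambridge University Press, 2010.

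\bibitem[Ca]{Ca} F. Calogero, \emph{Solution of the one-dimensional
$N$-body problems with quadratic and/or inversely quadratic pair
potentials}. J. Math. Phys. \textbf{12} (1971), 419--436.

\bibitem[DyLe]{DyLe} F. J. Dyson, A. Lenard, \emph{Stability of
matter. I}. J. Math. Phys. \textbf{8} (1967), 423--434.

\bibitem[EdFo]{EdFo} A. Eden, C. Foias, \emph{A simple proof of the
generalized Lieb-Thirring inequalities in one-space dimension}.
J. Math. Anal. Appl. \textbf{162} (1991), 250--254.

\bibitem[EkFr1]{EkFr1} T. Ekholm, R. L. Frank, \emph{On Lieb-Thirring
inequalities for Schr\"odinger operators with virtual level}. Comm.
Math. Phys. \textbf{264} (2006), 725--740.

\bibitem[EkFr2]{EkFr2} T. Ekholm, R. L. Frank, \emph{Lieb-Thirring
inequalities on the half-line with critical exponent}. J. Eur. Math.
Soc. \textbf{10} (2008), 739--755.

\bibitem[FoRa]{FoRa} P. J. Forrester, E. M. Rains,
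\emph{Interrelationships between orthogonal, unitary and symplectic
matrix ensembles}. In: Random matrix models and their applications,
MSRI Publ. \textbf{40}, Cambridge University Press, 2001, 171--207.

\bibitem[FrSe]{FrSe} R. L. Frank, R. Seiringer, \emph{Lieb-Thirring
inequality for a model of particles with point interactions}.
J. Math. Phys. \textbf{53} (2012), 095201.

\bibitem[Ha]{Ha} F. D. M. Haldane, \emph{``Fractional statistics'' in
arbitrary dimensions: a generalization of the Pauli principle}. Phys.
Rev. Lett. \textbf{67} (1991), 937--940.

\bibitem[HHLT]{HHLT} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof,
A. Laptev, J. Tidblom, \emph{Many-particle Hardy inequalities}.
J. Lond. Math. Soc. (2) \textbf{77} (2008), 99--115.

\bibitem[KoNa]{KoNa} K. K\"ogler, P. T. Nam, \emph{The Lieb-Thirring
inequality for interacting systems in strong-coupling limit}.
arXiv:2006.04729.

\bibitem[LiTh]{LiTh} E. H. Lieb, W. Thirring, \emph{Inequalities for
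the moments of the eigenvalues of the Schr\"odinger Hamiltonian and
their relation to Sobolev inequalities}. In: Studies in Mathematical
Physics, Princeton University Press, 1976, 269--303.

\bibitem[LuNaPo]{LuNaPo} D. Lundholm, P. T. Nam, F. Portmann,
\emph{Fractional Hardy-Lieb-Thirring and related inequalities for
interacting systems}. Arch. Ration. Mech. Anal. \textbf{219} (2016),
1343--1382.

\bibitem[LuPoSo]{LuPoSo} D. Lundholm, F. Portmann, J. P. Solovej,
\emph{Lieb-Thirring bounds for interacting Bose gases}. Comm. Math.
Phys. \textbf{335} (2015), 1019--1056.

\bibitem[LuSo]{LuSo} D. Lundholm, J. P. Solovej, \emph{Local exclusion
and Lieb-Thirring inequalities for intermediate and fractional
statistics}. Ann. Henri Poincar\'e \textbf{15} (2014), 1061--1107.

\bibitem[Po]{Po} A. P. Polychronakos, \emph{Non-relativistic
bosonization and fractional statistics}. Nuclear Phys. B \textbf{324}
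(1989), 597--622.

\bibitem[ReSc]{ReSc} L. Read, M. R. Schulz, \emph{The sharp
one-dimensional Lieb-Thirring inequality for the sum of eigenvalues}.
arXiv:2609.10478.

\bibitem[SeBh]{SeBh} D. Sen, R. K. Bhaduri, \emph{Thomas-Fermi method
for particles obeying generalized exclusion statistics}. Phys. Rev.
Lett. \textbf{74} (1995), 3912--3915.

\bibitem[Su]{Su} B. Sutherland, \emph{Quantum many-body problem in one
dimension: ground state}. J. Math. Phys. \textbf{12} (1971), 246--250.

\bibitem[Vo]{Vo} D. Voiculescu, \emph{The analogues of entropy and of
Fisher's information measure in free probability theory. I}. Comm.
Math. Phys. \textbf{155} (1993), 71--92.

\bibitem[We]{We} T. Weidl, \emph{On the Lieb-Thirring constants
$L_{\gamma,1}$ for $\gamma\geq1/2$}. Comm. Math. Phys. \textbf{178}
(1996), 135--146.

\end{thebibliography}

\end{document}
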